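\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[A short proof of strong unique continuation]{A short proof of strong unique continuation for variable coefficient parabolic operators with Hardy type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Banerjee, Ganguly and Ghosh on strong unique continuation for
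\[
|\dv(A(x,t)\nabla u)-u_t|\le \frac{M}{|x|^2}|u|,
\]
with $A$ uniformly elliptic and Lipschitz, and $M$ arbitrary. It rests on a single Carleman estimate, valid in a ball that does not shrink as the large parameter grows. No weighted bound on $\nabla^2u$ or $u_t$, no intermediate decay estimate and no earlier unique continuation theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential inequality has the strong unique continuation property (sucp) if, on a connected domain, only its trivial solution can have a zero of infinite order. Carleman \cite{C} introduced weighted integral inequalities to prove statements of this kind, and his method reached elliptic operators with Lipschitz coefficients in \cite{AKS}. For singular lower order terms see \cite{Ho, JK, KT}, and for an approach through the frequency function see \cite{GL}.

This paper concerns the inequality
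\begin{equation}\label{ineq}
|\dv(A(x,t)\nabla u)-u_t|\le \frac{M}{|x|^2}|u|,
\end{equation}
in which $M>0$ and $A=(a_{ij})$ is a real symmetric matrix such that, for some $\Lambda>1$ and $K>0$,
\begin{equation}\label{assump}
\Lambda^{-1}\mathbb I\le A(x,t)\le \Lambda\mathbb I,\qquad |A(x,t)-A(y,s)|\le K(|x-y|+|t-s|).
\end{equation}
The potential $M|x|^{-2}$ scales like the principal part, so it cannot be made small by localizing. In the elliptic case the sucp with arbitrary $M$ is due to Pan \cite{Pa} for the Laplacian and to Regbaoui \cite{Reg} for Lipschitz coefficients. A quantitative version is in \cite{LNW}.

For parabolic operators satisfying \eqref{assump}, Vessella \cite{V} treated the subcritical potentials $M|x|^{-2+\delta}$, $\delta>0$; see also Escauriaza and Vessella \cite{EV}. The critical case was settled by Banerjee, Garofalo and Manna \cite{BGM} for $A=\mathbb I$, and by Banerjee, Ganguly and Ghosh \cite{BGG} in general.

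The proof in \cite{BGG}, like Regbaoui's, has two stages. First, a Carleman estimate for the heat operator that controls all second derivatives in space is perturbed to variable coefficients. This works only in balls of radius about $\alpha^{-3/2}$, where $\alpha$ is the large parameter, so it gives exponential decay of $u$ rather than vanishing. A second Carleman estimate, with a different weight, then excludes such decay. The argument also quotes a weighted bound for $u_t$ from \cite{BGM} and the theorem of \cite{V}.

We prove the same result, Theorem \ref{main} below, in one stage. Beyond calculus, we use only the spectrum of the Laplacian on the sphere. There are two steps.

\medskip

\emph{Step 1:} We prove a scaling critical Carleman estimate for variable coefficients in a fixed ball (Theorem \ref{carleman}). The usual subcritical computation for the conjugated function $v$ controls, without any loss at the origin, both the radial derivative of $v$ and the symmetric part of the conjugated equation. We test this symmetric part against the function $\hat v$ obtained by reversing the sign of the high spherical harmonics of $v$. The spectral gap then produces the critical term. Since this test is made in the weak form, freezing the coefficients costs only first derivatives of $v$, and these are already under control. This observation is what makes the second stage unnecessary.

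\medskip

\emph{Step 2:} We localize in time with the cutoff $(1-t^2/a^2)_+^{\alpha}$ and let $\alpha\to\infty$ (Proposition \ref{local}). The error made by the cutoff is handled by the inequality $X^{\alpha-1}\le 1+X^\alpha$. This replaces the analysis of an exponentially flat cutoff in \cite{V, BGM, BGG}. The same proposition, used at other centres, spreads the zero set.

\medskip

Several ingredients are borrowed. The weight is that of \cite{BGM}, up to the choice of constants. The subcritical computation, including the treatment of the cross term containing $v_t$, is a condensed form of those in \cite{EV, V, BGM}. We organize it around a Rellich identity as in \cite{BGG}, and we take from that paper the change of variables that normalizes $A(0,t)$. The spectral gap is the basic tool of \cite{Pa, Reg, BGM}, and Koch and Tataru \cite{KT, KT2} combine spectral gaps with convex weights by other methods. Giving low and high modes opposite signs is familiar from the cone condition for inertial manifolds \cite{MS}, and raising a cutoff to a high power is a standard device.

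Section \ref{s:p} contains the notation, the statement of the theorem and a lemma on spherical harmonics. The proof occupies Section \ref{s:main}.

\section{Preliminaries}\label{s:p}

We write $B_r(x_0)$ for the open ball in $\Rn$ with centre $x_0$ and radius $r$, and $B_r=B_r(0)$. The operators $\nabla$ and $\dv$ act in $x$, repeated indices are summed, and matrices carry the operator norm. We set
\[
P=\dv(A\nabla\,\cdot\,)-\p_t .
\]
A function $f$ is in $H^{2,1}_{loc}$ if $f,\nabla f,\nabla^2f,f_t\in L^2_{loc}$. Unmarked integrals are taken with respect to $dx\,dt$, and $\|\cdot\|$ is the corresponding $L^2$ norm. In polar coordinates $x=r\omega$, with $r=|x|$, we have $|\nabla v|^2=v_r^2+r^{-2}|\nabla_{\sn}v|^2$. The letter $J$ always denotes an open time interval.

\begin{dfn}
A function $u$ vanishes to infinite order on $\{x_0\}\times J$ if, for every $k>0$,
\begin{equation}\label{vp}
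\int_{B_r(x_0)\times J}u^2=O(r^k)\quad\text{as } r\to0 .
\end{equation}
\end{dfn}

\subsection*{Statement of the main result}
The following is the main theorem of \cite{BGG}.

\begin{thrm}\label{main}
Let $M,R,T>0$, let $A$ satisfy \eqref{assump}, and let $u\in H^{2,1}_{loc}(B_R\times(0,T))$ satisfy \eqref{ineq} almost everywhere. If $u$ vanishes to infinite order on $\{0\}\times(0,T)$, then $u\equiv0$ in $B_R\times(0,T)$.
\end{thrm}

\begin{rmrk}
The proof uses the $H^{2,1}_{loc}$ regularity of $u$ only away from $x=0$. It also allows a small critical first order term and a nonsymmetric $A$; see Remark \ref{drift}.
\end{rmrk}

Call $\alpha\ge1$ \emph{admissible} if $\alpha^2$ is at distance at least $\alpha/2$ from the spectrum of $-\Delta_{\sn}$. There are arbitrarily large admissible numbers. Indeed, the eigenvalues are $\lambda_\ell=\ell(\ell+n-2)$, $\ell=0,1,\dots$. If $\alpha^2=(\lambda_\ell+\lambda_{\ell+1})/2$, the distance equals $\ell+(n-1)/2$, while $\alpha/\ell\to1$ as $\ell\to\infty$. (For $n=1$ the sphere consists of two points, $\nabla_{\sn}=0$, and every $\alpha\geq 1$ is admissible.) The spectral gap enters only through the next lemma.

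\begin{lemma}\label{gap}
Let $\alpha$ be admissible and $v\in C_0^\infty((B_\rho\setminus\{0\})\times J)$. There is $\hat v$ in the same class such that $\hat v$ and $\nabla\hat v$ have the same $L^2$ norms as $v$ and $\nabla v$, respectively, on every sphere $\p B_r\times\{t\}$, and
\begin{equation}\label{gapineq}
\int\Big(\frac{\alpha^2}{r^2}\,v\hat v-\langle\nabla v,\nabla\hat v\rangle\Big)\ge\frac\alpha2\|v/r\|^2-\|v_r\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $r$ and $t$, let $v^-$ be the projection of $\omega\mapsto v(r\omega,t)$ onto the finite dimensional span of the spherical harmonics with eigenvalue less than $\alpha^2$. Put $v^+=v-v^-$ and $\hat v=v^--v^+$. On each sphere $v^-$ and $v^+$ are orthogonal, and so are their radial derivatives and their spherical gradients. This gives the equality of norms. It also shows that the left side of \eqref{gapineq} equals $q(v^-)-q(v^+)$, where
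\[
q(g)=\int r^{-2}\big(\alpha^2g^2-|\nabla_{\sn}g|^2\big)-\|g_r\|^2 .
\]
By admissibility, $q(v^-)\ge\frac\alpha2\|v^-/r\|^2-\|v_r\|^2$ and $-q(v^+)\ge\frac\alpha2\|v^+/r\|^2$. Adding the two proves \eqref{gapineq}.
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{Carleman estimate}
We use the weight
\begin{equation}\label{w}
w=re^{-2\sqrt r},\qquad\text{so that}\quad r/e\le w\le r\quad\text{for } r\le 1/4 .
\end{equation}

\begin{thrm}\label{carleman}
There are positive constants $\rho_0\le\min\{\frac14,\frac1{2K}\}$, $\alpha_0$ and $C_0$, depending only on $n$ and $K$, with the following property. Let $\rho\le\rho_0$, and let $A$ satisfy \eqref{assump} in $B_\rho\times J$ with $A(0,t)=\mathbb I$ for all $t\in J$. Then
\begin{equation}\label{est}
\alpha^{3/2}\|w^{-\alpha}f\|+\alpha\|w^{-\alpha}f/r\|+\|w^{-\alpha}\nabla f\|\le C_0\|rw^{-\alpha}Pf\|
\end{equation}
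for all admissible $\alpha\ge\alpha_0$ and all $f\in H^{2,1}_{loc}$ with compact support in $(B_\rho\setminus\{0\})\times J$.
\end{thrm}

\begin{proof}
Since $A$ is Lipschitz, we may assume by mollification that $f$ is smooth. In this proof $C$ and the constants in $O(\cdot)$ depend only on $n$ and $K$. Note that $A\ge\frac12\mathbb I$. Put
\[
v=w^{-\alpha}f,\qquad F=\|rw^{-\alpha}Pf\|,\qquad D=|\nabla v|^2+\frac{\alpha^2}{r^2}v^2,\qquad E=\int\sqrt r\,D .
\]
The weight enters through the radial functions
\[
p=\alpha\frac{rw'}{w}=\alpha(1-\sqrt r)\in\Big[\frac\alpha2,\alpha\Big],\qquad \kappa=-rp'=\frac\alpha2\sqrt r,\qquad m=(n-2)p-2\kappa,
\]
and the coefficients through
\[
Z=Ax,\qquad \mu=\langle A\omega,\omega\rangle,\qquad z=\langle A\omega,\nabla v\rangle .
\]
From $A=\mathbb I+O(r)$ and $|\nabla A|+|A_t|=O(1)$ we get
\begin{gather*}
Z=x+O(r^2),\qquad \p_jZ_l=\delta_{jl}+O(r),\qquad z^2=v_r^2+O(r)D,\\
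\mu=1+O(r),\qquad |\nabla\mu|+|\mu_t|=O(1).
\end{gather*}
Since $\dv(h(r)x)=nh+rh'$, the product rule gives
\begin{equation}\label{calc}
\begin{aligned}
\dv(pr^{-2}Z)&=r^{-2}\big(m+\kappa+O(\alpha r)\big),\\
\dv(\mu p^3r^{-2}Z)&=p^2r^{-2}\big(m-\kappa+O(\alpha r)\big),\\
\dv(a_{ij}pZ)&=(np-\kappa)\delta_{ij}+O(\alpha r),\\
\p_j(pZ_l)&=p\,\delta_{jl}-\kappa\,\omega_j\omega_l+O(\alpha r).
\end{aligned}
\end{equation}

As $\nabla f=w^\alpha(\nabla v+pr^{-2}vx)$, we have
\[
w^{-\alpha}Pf=\dv(A\nabla v)+\frac{\mu p^2}{r^2}v+\frac{2p}{r}z+\dv(pr^{-2}Z)\,v-v_t .
\]
By the first line of \eqref{calc}, $rw^{-\alpha}Pf=\cS+\cN+O(\alpha r^{-1/2})v$, where
\[
\cS=r\dv(A\nabla v)+\frac{\mu p^2}{r}v,\qquad \cN=2pz+\frac mr v-rv_t .
\]
Hence
\begin{equation}\label{square}
\|\cS\|^2+\|\cN\|^2+2\int\cS\cN\le 2F^2+CE .
\end{equation}
The rest of the proof consists of five choices of the Lipschitz function $g$ in the identity
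\begin{equation}\label{weak}
\int\frac{\cS g}{r}=\int\Big(\frac{\mu p^2}{r^2}\,vg-\langle A\nabla v,\nabla g\rangle\Big).
\end{equation}

\medskip
\noindent\underline{\emph{Estimate for the cross term.}}
Write $\int\cS\cN=\cI_1+\cI_2+\cI_3$, according to the three terms of $\cN$. For $\cI_1$ take $g=2p\langle Z,\nabla v\rangle$. We integrate by parts, using $2v\,\p_lv=\p_l(v^2)$ and $2a_{ij}\p_iv\,\p_j\p_lv=a_{ij}\p_l(\p_iv\,\p_jv)$, and then insert \eqref{calc}:
\begin{align*}
\cI_1&=\int\Big(\dv(a_{ij}pZ)\,\p_iv\,\p_jv-2a_{ij}\,\p_j(pZ_l)\,\p_iv\,\p_lv-\dv(\mu p^3r^{-2}Z)\,v^2\Big)\\
&=\int\Big((m+\kappa)|\nabla v|^2+2\kappa v_r^2-(m-\kappa)\frac{p^2}{r^2}v^2+O(\alpha r)D\Big).
\end{align*}
For $\cI_2$ take $g=mv$. Since $m=O(\alpha)$ and $|\nabla m|=O(\alpha r^{-1/2})$,
\[
\cI_2=\int\Big(m\frac{p^2}{r^2}v^2-m|\nabla v|^2+O(\alpha r+\sqrt r)D\Big).
\]
The terms containing $m$ cancel in the sum, and $\kappa(|\nabla v|^2+p^2r^{-2}v^2)\ge\frac\alpha8\sqrt r\,D$. Thus
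\begin{equation}\label{i12}
\cI_1+\cI_2\ge\Big(\frac\alpha8-C\alpha\sqrt{\rho_0}-C\Big)E .
\end{equation}
For $\cI_3$ take $g=-r^2v_t$ and integrate by parts in $t$:
\[
\cI_3=\int\Big(\frac12\mu_tp^2v^2-\frac{r^2}2\langle A_t\nabla v,\nabla v\rangle+2rv_tz\Big)\ge\int 2rv_tz-CE .
\]
We eliminate $rv_t$ by the definition of $\cN$. For $\alpha\ge4$, Young's inequality gives
\[
2rv_tz=4pz^2+\frac{2m}{r}vz-2\cN z
\ge\Big(2\alpha-\frac\alpha2-2\Big)z^2-\frac{2m^2}{\alpha}\frac{v^2}{r^2}-\frac{\cN^2}2
\ge\alpha z^2-C\alpha\frac{v^2}{r^2}-\frac{\cN^2}2 .
\]
Since $z^2=v_r^2+O(r)D$, it follows that
\begin{equation}\label{i3}
\cI_3\ge\alpha\|v_r\|^2-C\alpha\|v/r\|^2-\frac12\|\cN\|^2-(C\alpha\sqrt{\rho_0}+C)E .
\end{equation}
Insert \eqref{i12} and \eqref{i3} in \eqref{square}. The term $\|\cN\|^2$ cancels. Fixing $\rho_0$ small and taking $\alpha_0$ large, we obtain
\begin{equation}\label{sub}
\|\cS\|^2+\alpha\|v_r\|^2+\alpha E\le CF^2+C\alpha\|v/r\|^2 .
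\end{equation}

\medskip
\noindent\underline{\emph{Estimate for the critical term.}}
Take $g=\hat v$, the function given by Lemma \ref{gap}. We have $\mu p^2=\alpha^2(1+O(\sqrt r))$ and $A=\mathbb I+O(r)$. So the right side of \eqref{weak} differs from the left side of \eqref{gapineq} by at most
\[
C\int\sqrt r\,\Big(\frac{\alpha^2}{r^2}|v||\hat v|+|\nabla v||\nabla\hat v|\Big)\le CE,
\]
where we applied the Cauchy--Schwarz inequality on each sphere. As $\|\hat v/r\|=\|v/r\|$, this yields
\[
\frac\alpha2\|v/r\|^2\le\|\cS\|\,\|v/r\|+\|v_r\|^2+CE .
\]
Multiply by $\alpha$, and apply Young's inequality and then \eqref{sub}:
\[
\frac{\alpha^2}4\|v/r\|^2\le\|\cS\|^2+\alpha\|v_r\|^2+C\alpha E\le CF^2+C\alpha\|v/r\|^2 .
\]
For $\alpha_0$ large the last term is absorbed. Returning to \eqref{sub}, we conclude that
\begin{equation}\label{crit}
\alpha^2\|v/r\|^2+\|\cS\|^2+\alpha E\le CF^2 .
\end{equation}
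Since $\alpha^3\|v\|^2\le\alpha E$, this bounds the first two terms in \eqref{est}.

\medskip
\noindent\underline{\emph{Estimate for the gradient.}}
The choice $g=v$, together with \eqref{crit}, gives
\[
\frac12\|\nabla v\|^2\le C\alpha^2\|v/r\|^2+\|\cS\|\,\|v/r\|\le CF^2 .
\]
As $w^{-\alpha}|\nabla f|\le|\nabla v|+\alpha|v|/r$, the proof is complete.
\end{proof}

\subsection{Local vanishing of solutions}
In the next proposition, the radius of the cylinder on which $u$ vanishes does not depend on the length of the time interval.

\begin{prop}\label{local}
Let $A$, $\rho$, $J$ and $C_0$ be as in Theorem \ref{carleman}. Let $u\in L^2(B_\rho\times J)$ be of class $H^{2,1}_{loc}$ away from $x=0$, and suppose that for some $M>0$
\begin{equation}\label{ineq2}
|Pu|\le\frac M{r^2}|u|+\frac1{C_0r}|\nabla u|\quad\text{a.e. in } B_\rho\times J .
\end{equation}
If $u$ vanishes to infinite order on $\{0\}\times J$, then $u=0$ in $B_{\rho/8}\times J$.
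\end{prop}

\begin{proof}
By translation in $t$, it suffices to show that $u=0$ in $\Omega=B_{\rho/8}\times(-a/2,a/2)$ whenever $[-a,a]\subset J$. Below, $0<\ve<\rho/4$, and constants may depend on everything except $\alpha$ and $\ve$.

We first check that $\nabla u$ is small on $\Gamma_\ve=\{\ve\le r\le2\ve\}\times[-a,a]$. Choose $\zeta\in C_0^\infty(\{\ve/2<r<3\ve\}\times J)$ with $0\le\zeta\le1$, $\zeta=1$ on $\Gamma_\ve$, and $\ve|\nabla\zeta|+|\zeta_t|\le C$. Integration by parts, \eqref{ineq2} and Young's inequality give the Caccioppoli inequality
\begin{align*}
\int\zeta^2\langle A\nabla u,\nabla u\rangle&=\int\big(\zeta\zeta_tu^2-2\zeta u\langle A\nabla u,\nabla\zeta\rangle-\zeta^2uPu\big)\\
&\le\frac14\int\zeta^2|\nabla u|^2+\frac C{\ve^2}\int_{B_{3\ve}\times J}u^2 .
\end{align*}
Since $A\ge\frac12\mathbb I$, it follows from \eqref{vp} that
\begin{equation}\label{flat}
\int_{\Gamma_\ve}\big(u^2+|\nabla u|^2\big)=O(\ve^k)\quad\text{for every }k .
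\end{equation}

Fix smooth functions $\chi$ and $\psi$ with values in $[0,1]$, such that $\chi\in C_0^\infty(B_\rho)$ equals $1$ on $B_{\rho/2}$, while $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For large admissible $\alpha$ put
\[
\phi(x)=\chi(x)\psi(r/\ve),\qquad\theta(t)=(1-t^2/a^2)_+,\qquad f=\theta^\alpha\phi u .
\]
Theorem \ref{carleman} applies to $f$, and
\[
Pf=\theta^\alpha\phi\,Pu-\alpha\theta^{\alpha-1}\theta'\phi u+\theta^\alpha\big(2\langle A\nabla\phi,\nabla u\rangle+u\dv(A\nabla\phi)\big).
\]
With $G_\ve=(|\nabla\phi|+|\nabla^2\phi|)(|u|+|\nabla u|)$, we deduce from \eqref{ineq2} that
\[
r|Pf|\le\frac Mr|f|+\frac1{C_0}|\nabla f|+C\alpha r\theta^{\alpha-1}\phi|u|+C\theta^\alpha G_\ve .
\]
For the third term we use \eqref{w} and the inequality $X^{\alpha-1}\le1+X^\alpha$ with $X=\theta/w$:
\[
w^{-\alpha}\,r\theta^{\alpha-1}\phi|u|\le e\,(\theta/w)^{\alpha-1}\phi|u|\le e\big(|u|+w^{-\alpha}|f|\big).
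\]
Insert these bounds in \eqref{est}. The gradient terms cancel, leaving
\[
(\alpha^{3/2}-C\alpha)\|w^{-\alpha}f\|+(\alpha-C_0M)\|w^{-\alpha}f/r\|\le C\alpha\|u\|+C\|(\theta/w)^\alpha G_\ve\| .
\]
Thus, for all admissible $\alpha$ above a threshold independent of $\ve$,
\begin{equation}\label{last}
\|(\theta/w)^\alpha\phi u\|\le\|u\|+\|(\theta/w)^\alpha G_\ve\| .
\end{equation}

Now let $\ve\to0$ with $\alpha$ fixed. The function $\theta^\alpha G_\ve$ is supported in $\Gamma_\ve\cup\{r\ge\rho/2\}$. On $\Gamma_\ve$ we have $(\theta/w)^\alpha G_\ve\le Ce^\alpha\ve^{-\alpha-2}(|u|+|\nabla u|)$, so this contribution tends to zero by \eqref{flat}. On $\{r\ge\rho/2\}$ the function $G_\ve$ does not depend on $\ve$, and $\theta/w\le2e/\rho$. On $\Omega$ we have $\theta\ge3/4$ and $w\le\rho/8$, hence $\theta/w\ge6/\rho$. Therefore \eqref{last} gives
\[
(6/\rho)^\alpha\|u\|_{L^2(\Omega)}\le\|u\|+C(2e/\rho)^\alpha .
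\]
Since $2e<6$ and $\rho<1$, letting $\alpha\to\infty$ through admissible values shows that $u=0$ in $\Omega$.
\end{proof}

\subsection{Propagation of zeros}

\begin{proof}[Proof of Theorem \ref{main}]
We first transfer Proposition \ref{local} to general $A$ and to other centres.

\medskip
\noindent\textbf{Claim:} \emph{For each $d>0$ there is $s=s(n,\Lambda,K,d)>0$ with the following property. Let $B_d(x_0)\subset B_R$, where either $x_0=0$ or $|x_0|\ge2d$, and let $\overline J\subset(0,T)$. If $u$ vanishes to infinite order on $\{x_0\}\times J$, then $u=0$ in $B_s(x_0)\times J$.}
\medskip

Let $Q(t)=A(x_0,t)^{1/2}$. The square root is a smooth map on positive definite matrices, so $Q$ and $Q^{-1}$ are Lipschitz, with constants depending only on $n,\Lambda,K$. For $|y|<\rho_1=\min\{1,d/(2\sqrt\Lambda)\}$ and $t\in J$ put
\[
x=x_0+Q(t)y,\qquad\tilde u(y,t)=u(x,t),\qquad\tilde A(y,t)=Q(t)^{-1}A(x,t)Q(t)^{-1}.
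\]
Then $\tilde A$ is symmetric, $\tilde A(0,t)=\mathbb I$, and $\tilde A$ satisfies \eqref{assump} with constants depending only on $n,\Lambda,K$. Let $\rho_0$ and $C_0$ be the corresponding constants in Theorem \ref{carleman}.

The change of variables is bi-Lipschitz in $(y,t)$ and affine in $y$. It therefore preserves the class $H^{2,1}_{loc}$, and $\tilde u$ vanishes to infinite order on $\{0\}\times J$. By the chain rule,
\[
\dv(\tilde A\nabla\tilde u)-\tilde u_t=(Pu)(x,t)-\langle Q^{-1}Q'y,\nabla\tilde u\rangle .
\]
The assumption on $x_0$ gives $|x|\ge|x-x_0|\ge|y|/\sqrt\Lambda$. Hence, with $C_1=C_1(n,\Lambda,K)$,
\begin{equation}\label{tilde}
|\dv(\tilde A\nabla\tilde u)-\tilde u_t|\le\frac{\Lambda M}{|y|^2}|\tilde u|+C_1|y||\nabla\tilde u| .
\end{equation}
Let $\rho=\min\{\rho_0,\rho_1,(C_0C_1)^{-1/2}\}$. Proposition \ref{local} shows that $\tilde u=0$ in $B_{\rho/8}\times J$, which proves the Claim with $s=\rho/(8\sqrt\Lambda)$.

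Now fix $t_0\in(0,T)$, and let $U$ be the set of $x\in B_R$ such that $u=0$ a.e. in a space-time neighbourhood of $(x,t_0)$. This set is open, and it contains $0$ by the Claim. Suppose that $\bar x\in B_R\setminus\{0\}$ lies in its closure. Put $d=\frac13\min\{|\bar x|,R-|\bar x|\}$, let $s$ be given by the Claim, and pick $x_0\in U$ with $|x_0-\bar x|<\min\{d,s\}$. Then $|x_0|\ge2d$ and $B_d(x_0)\subset B_R$. Moreover, $u$ vanishes near $\{x_0\}\times J$ for some small interval $J\ni t_0$. The Claim gives $\bar x\in U$.

So $U$ is also closed in $B_R$, and $U=B_R$ by connectedness. As $t_0$ was arbitrary, $u\equiv0$ in $B_R\times(0,T)$.
\end{proof}

\begin{rmrk}\label{drift}
There is $\delta=\delta(n,\Lambda,K)>0$ such that Theorem \ref{main} remains true for
\[
|Pu|\le\frac M{|x|^2}|u|+\Big(\frac\delta{|x|}+M\Big)|\nabla u|,
\]
in analogy with the elliptic result of \cite{Reg}. Indeed, in $B_\rho$ the coefficient of $|\nabla\tilde u|$ in \eqref{tilde} is then at most $(\Lambda\delta+\sqrt\Lambda M\rho+C_1\rho^2)/|y|$. It suffices to take $\delta=1/(2\Lambda C_0)$ and to decrease $\rho$, which now depends on $M$ as well. In particular $A$ need not be symmetric, since a Lipschitz antisymmetric part adds to $P$ only a first order term with bounded coefficients.
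\end{rmrk}

\begin{thebibliography}{99}

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BGG} A. Banerjee, P. Ganguly and A. Ghosh, \emph{Strong unique continuation for variable coefficient parabolic operators with Hardy type potential}, arXiv:2206.13328 (2022).

\bibitem{BGM} A. Banerjee, N. Garofalo and R. Manna, \emph{A strong unique continuation property for the heat operator with Hardy type potential}, J. Geom. Anal., doi:10.1007/s12220-020-00487-y; arXiv:2004.03932 (2020).

\bibitem{C} T. Carleman, \emph{Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes}, Ark. Mat. Astr. Fys. \textbf{26B} (1939), no. 17.

\bibitem{EV} L. Escauriaza and S. Vessella, \emph{Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients}, in: Inverse problems: theory and applications (Cortona/Pisa, 2002), Contemp. Math. \textbf{333}, Amer. Math. Soc., 2003, 79--87.

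\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{Ho} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. Partial Differential Equations \textbf{8} (1983), 21--64.

\bibitem{JK} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{KT} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. \textbf{54} (2001), 339--360.

\bibitem{KT2} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients}, Comm. Partial Differential Equations \textbf{34} (2009), 305--366.

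\bibitem{LNW} C.-L. Lin, G. Nakamura and J.-N. Wang, \emph{Quantitative uniqueness for second order elliptic operators with strongly singular coefficients}, Rev. Mat. Iberoam. \textbf{27} (2011), 475--491.

\bibitem{MS} J. Mallet-Paret and G. R. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. \textbf{1} (1988), 805--866.

\bibitem{Pa} Y. Pan, \emph{Unique continuation for Schr\"odinger operators with singular potentials}, Comm. Partial Differential Equations \textbf{17} (1992), 953--965.

\bibitem{Reg} R. Regbaoui, \emph{Strong uniqueness for second order differential operators}, J. Differential Equations \textbf{141} (1997), 201--217.

\bibitem{V} S. Vessella, \emph{Carleman estimates, optimal three cylinder inequality, and unique continuation properties for solutions to parabolic equations}, Comm. Partial Differential Equations \textbf{28} (2003), 637--676.

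\end{thebibliography}

\end{document}
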